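\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, enumerate}

\title[The number of generators of a maximal order]{A short proof of the formula for the number of generators of a maximal order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\g}{\mathrm{g}}
\newcommand{\F}{\mathbb F}
\newcommand{\Kb}{\overline{K}}
\newcommand{\f}[1]{\mathfrak{#1}}

\begin{document}

\begin{abstract}
Let $\Lambda$ be a maximal order in a semisimple algebra over a number field with ring of integers $R$.
Kravchenko, Mazur and Petrenko expressed the smallest number of generators of the $R$-algebra $\Lambda$
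in terms of the simple quotients of $\Lambda$. We give a short proof of their two main theorems.
Generators are lifted through the radical by a pigeonhole argument, and global generators are then found
on a line by the Chinese Remainder Theorem. The proof also removes the freeness assumption from their
theorem on two generators.

\vspace{4mm} \noindent {\bf Mathematics Subject Classification (2020).}
Primary 16H10. Secondary 16P10, 16S15.

\vspace{3mm} \noindent {\bf Keywords:} maximal order, smallest number of generators, local-global principle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Pleasants \cite{pleasants} showed that the number of generators of the ring of integers of a number field
can be read off from its residue fields, except that these do not distinguish one generator from two.
Kravchenko, Mazur and Petrenko \cite{kmp} extended this to a maximal order $\Lambda$ in a semisimple algebra $H$
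over a number field with ring of integers $R$. They attach an integer $h$ to the simple quotients of $\Lambda$
and prove that the $R$-algebra $\Lambda$ needs exactly $h$ generators when $h\geq 3$, and $h$ or $h+1$ generators
otherwise \cite[Theorem~5.8]{kmp}. When $h=2$, they prove that two generators suffice if $H$ has no quaternion
factor and $\Lambda$ is free over $R$; freeness can be dropped if a conjecture of theirs holds
\cite[Theorem~5.9]{kmp}. We prove both theorems by one argument, with no freeness assumption and no conjecture.

The local part of the proof in \cite{kmp} counts the generating tuples of $\Lambda/P\Lambda$ for each maximal ideal
$P$ of $R$, using the Wedderburn--Malcev theorem and the structure of division algebras over local fields.
We need neither. If generators of a simple quotient could not be lifted, then, modulo the square of the radical,
every lift of a certain idempotent would be idempotent, and this is impossible. We have not seen this argument
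elsewhere, but the idea of comparing the lifts of two generating tuples is due to Gasch\"utz \cite{gas}.

The global part of the proof in \cite{kmp} rests on two theorems from \cite{kmp12}. The first is a local-global
principle which goes back to Lenstra (see \cite{fr} for a related bound in higher dimension). The second is a
product formula for the density of generating tuples, which is combined with estimates for the number of generating
pairs of matrices. We replace all of this by restriction to a line which misses the non-generating tuples.
The choice of the line is taken from Wei's proof \cite[Lemma~2.1]{wei} of strong approximation for the complement
of a subset of codimension two in affine space, a result found independently by Cao and Xu \cite{cx}.
First, Reichstein and Williams \cite{frw} have used the codimension of the non-generating tuples to bound the number of
generators when the base ring is of finite type over an infinite field.

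Section 2 treats products of primary algebras and the lifting of generators. In Section 3 we specialize to
products of matrix rings, and in Section 4 to the algebras $\Lambda/P\Lambda$. Section 5 contains the line argument
and the main result, Theorem~\ref{main}. The only facts about maximal orders which we quote are the classical ones in
Theorem~\ref{reiner}. Apart from these we use only basic algebra: Wedderburn's description of finite simple rings,
the theorems of Burnside and Skolem--Noether, and the dimension of algebraic sets.

\section{Generators of primary algebras}
Algebras are associative with $1$, subalgebras contain $1$, and ideals are two-sided. If $A$ is an algebra over
a commutative ring $C$ and $x\in A^k$, then $C\langle x\rangle$ is the subalgebra generated by the entries of $x$.
We write $J(A)$ for the Jacobson radical. A finite dimensional algebra $A$ over a field is {\em primary} if $A/J(A)$ is
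simple, that is, if $J(A)$ is its only maximal ideal.

Our first lemma is a form of \cite[Theorem~2.2]{kmp}. We prove it by the argument used for related statements in
\cite[Proposition~2.12]{kmp12} and \cite[Section~2]{frs}, whose analog for groups is due to Hall \cite{hall}.

\begin{lemma}\label{product}
Let $A=\prod_{i=1}^m A_i$ be a product of primary algebras over a field $F$ and let $S_i=A_i/J(A_i)$.
For $x\in A^k$, let $x_i\in A_i^k$ and $\bar x_i\in S_i^k$ be its images. Then $x$ generates $A$ if and only if
\begin{enumerate}[\rm (1)]
\item $x_i$ generates $A_i$ for every $i$, and
\item for $i\neq j$, no $F$-algebra isomorphism $S_i\to S_j$ takes $\bar x_i$ to $\bar x_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $B=F\langle x\rangle$. If (1) fails then $B\neq A$. If (2) fails then the image of $B$ in $S_i\times S_j$
lies in the graph of an isomorphism, so again $B\neq A$.

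Assume (1) and (2). Let $I_i$ and $\f m_i$ be the kernels of the surjections $B\to A_i$ and $B\to S_i$.
Then $\f m_i$ is the only maximal ideal of $B$ containing $I_i$. The $\f m_i$ are distinct, since an
equality $\f m_i=\f m_j$ with $i\neq j$ would give an isomorphism $S_i\cong B/\f m_i\cong S_j$ forbidden by (2).
Hence the $I_i$ are pairwise comaximal, and $B$ maps onto $\prod B/I_i=A$ by the Chinese Remainder Theorem.
\end{proof}

The next lemma is standard.

\begin{lemma}\label{pair}
A finite simple algebra $S$ over a finite field is generated by a pair $(\alpha,e)$ in which $e$ is a non-zero idempotent.
\end{lemma}

\begin{proof}
By Wedderburn's theorems we may write $S=\End_E(L)$ for an extension $L/E$ of finite fields. Let $\alpha$ be
multiplication by a generator of the cyclic group $L^\times$ and let $e$ be an $E$-linear projection of $L$ onto $E$.
The linear forms $v\mapsto e(bv)$, $b\in L$, are distinct, so they are all the $E$-linear forms on $L$.
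Thus every endomorphism of rank one has the form $\alpha^ie\alpha^j$, and every element of $S$ is a sum of these.
\end{proof}

We now lift generators. The reduction to the case $J^2=0$ and the passage to complements of $J$ below follow
\cite[Section~2]{kmp}; the count is different.

\begin{proposition}\label{lift}
Let $A$ be a primary algebra over a finite field $F$, all of whose proper ideals are powers of $J=J(A)$.
If $k\geq 2$, then every $k$-tuple $s$ which generates $S=A/J$ lifts to a $k$-tuple which generates $A$.
\end{proposition}

\begin{proof}
A subalgebra $B$ with $B+J^2=A$ is equal to $A$. Indeed, $J=(B\cap J)+J^2$ gives $J^i\subseteq B+J^{i+1}$ for all
$i\geq 1$, and $J$ is nilpotent. So we may assume that $J^2=0$, and of course that $J\neq 0$.

Suppose that no lift of $s$ generates $A$. Let $B$ be the subalgebra generated by a lift. Then $B+J=A$, so
$B\cap J$ is an ideal of $A$. It is not $J$, as $B\neq A$, so it is $0$ and $B\to S$ is an isomorphism.
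Thus each of the $|J|^k$ lifts of $s$ has the form $\sigma(s)$, where $\sigma:S\to A$ is an $F$-algebra section of
$A\to S$. In particular, there are at least $|J|^2$ sections.

Take $(\alpha,e)$ as in Lemma~\ref{pair}. A section $\sigma$ is determined by $(\sigma(\alpha),\sigma(e))$, which is
one of the $|J|^2$ lifts of $(\alpha,e)$. So all these lifts occur, and therefore {\em every lift of $e$ is
idempotent}. Let $f$ be a lift of $e$. For $u\in fJf$ we get
\[ f+u=(f+u)^2=f+2u, \]
so $fJf=0$. But $f\notin J$, so $AfA=A$ and $J=(AfA)J(AfA)=A(fJf)A=0$, a contradiction.
\end{proof}

\section{Products of matrix rings}
Let $\g_k(n,q,r)$ be the number of $k$-tuples which generate $\M_n(\F_{q^r})$ as an $\F_q$-algebra.
Over a finite field, Lemma~\ref{product} gives the following known criterion
(\cite[Theorem~6.3]{kmp12}, \cite[Section~5]{frs}).

\begin{proposition}\label{count}
A finite product $\prod_{n,r}\M_n(\F_{q^r})^{M(n,r)}$ is generated by $k$ elements as an $\F_q$-algebra if and only if
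\[ M(n,r)\leq \frac{\g_k(n,q,r)}{r\,|\PGL_n(\F_{q^r})|}\qquad\text{for all } n,r. \]
\end{proposition}

\begin{proof}
The $r$ automorphisms of $\F_{q^r}$ over $\F_q$ extend entrywise to $\M_n(\F_{q^r})$, and the automorphisms fixing the
center are inner by the Skolem--Noether theorem. So the $\F_q$-algebra $\M_n(\F_{q^r})$ has
$r\,|\PGL_n(\F_{q^r})|$ automorphisms. They act freely on the generating $k$-tuples, so the fraction is the number of
orbits. By Lemma~\ref{product}, a generating $k$-tuple of the product amounts to a choice, for all $n,r$, of $M(n,r)$
generating $k$-tuples in distinct orbits.
\end{proof}

Now let $A$ be a finite dimensional algebra over an algebraically closed field $\Omega$, and let $Z_k(A)\subseteq A^k$
be the set of tuples which do not generate $A$. It is Zariski closed, since the failure of the monomials in a tuple to
span $A$ is expressed by the vanishing of determinants. For a single matrix ring the following dimension count is
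well known (compare \cite{frw}). The empty set is given infinite codimension.

\begin{proposition}\label{codim}
Let $A=\prod_{i=1}^m\M_{n_i}(\Omega)$. If $k\geq 3$, or if $k=2$ and no $n_i$ is equal to $2$, then $Z_k(A)$ has
codimension at least $2$ in $A^k$.
\end{proposition}

\begin{proof}
A tuple $x\in Z_k(A)$ violates one of the two conditions of Lemma~\ref{product}.

Suppose that $x_i$ does not generate $\M_n(\Omega)$, where $n=n_i$. By Burnside's theorem, its entries preserve a
common subspace of $\Omega^n$ of some dimension $w$ with $0<w<n$. Preserving a given subspace imposes $kw(n-w)$
independent linear conditions, and the subspaces form a Grassmannian of dimension $w(n-w)$. So for fixed $i$ and $w$
these tuples form a set of codimension at least
\[ (k-1)w(n-w)\geq (k-1)(n-1)\geq 2. \]

Suppose that (2) fails for $i\neq j$. Then $n_i=n_j=n$ and $x_j$ is conjugate to $x_i$. So the $kn^2$ coordinates of $x_j$
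are determined by $x_i$ and an element of $\PGL_n(\Omega)$. These tuples form a set of codimension at least
$kn^2-(n^2-1)\geq 2$.
\end{proof}

\section{Maximal orders modulo a prime}
From now on $R$ is the ring of integers of a number field $K$, the letter $P$ denotes a maximal ideal of $R$, and
$\Lambda$ is a maximal $R$-order in a finite dimensional semisimple $K$-algebra $H$. We put
\[ S_P=(\Lambda/P\Lambda)/J(\Lambda/P\Lambda). \]
The following facts are classical; see \cite[Theorems~10.5, 22.3 and 22.10]{reiner}.

\begin{theorem}\label{reiner}
The order $\Lambda$ is a product of maximal orders in the simple factors of $H$. In each of these orders, every
non-zero proper ideal is a product of maximal ideals, and multiplication of ideals is commutative.
\end{theorem}

\begin{proposition}\label{local}
\begin{enumerate}[\rm (i)]
\item If $k\geq 2$ and the $R/P$-algebra $S_P$ is generated by $k$ elements, then so is $\Lambda/P\Lambda$.
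\item If $S_P$ is commutative for every $P$, then $\Lambda$ is commutative.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Gamma$ be one of the factors of $\Lambda$ in Theorem~\ref{reiner}. Maximal ideals are prime, so a maximal ideal
of $\Gamma$ which contains a product of maximal ideals is one of them. Hence a non-zero ideal lies in only finitely many
maximal ideals, and a proper ideal containing a power of a maximal ideal $\f P$ is itself a power of $\f P$.

(i) Write $P\Gamma=\prod_j\f P_j^{e_j}$ with distinct maximal ideals $\f P_j$. The ideals $\f P_j^{e_j}$ are pairwise
comaximal and commute, so their product is their intersection and $\Gamma/P\Gamma=\prod_j\Gamma/\f P_j^{e_j}$.
Thus $\Lambda/P\Lambda=\prod_iA_i$, where each $A_i$ satisfies the assumptions of Proposition~\ref{lift}.
Take a $k$-tuple generating $S_P=\prod_iA_i/J(A_i)$ and lift its $i$th component to a tuple generating $A_i$, for each $i$.
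Condition (2) of Lemma~\ref{product} depends only on the image in $S_P$, where it holds. So the lifted tuple generates
$\Lambda/P\Lambda$.

(ii) For each $P$ choose a maximal ideal $\f P$ of $\Gamma$ containing $P\Gamma$. Then $\Gamma/\f P$ is a quotient of
$S_P$, so $\f P$ contains all commutators $uv-vu$ of $\Gamma$. Distinct $P$ give distinct $\f P$. Thus the ideal generated by
the commutators lies in infinitely many maximal ideals, and it is $0$.
\end{proof}

\section{The smallest number of generators of a maximal order}
Let $\Kb$ be an algebraic closure of $K$ and let $\overline H=H\otimes_K\Kb=\Lambda\otimes_R\Kb$. We say that
$x\in\Lambda^k$ {\em generates at $P$} if its image generates $\Lambda/P\Lambda$. This means that the finitely generated
$R$-module $Q(x)=\Lambda/R\langle x\rangle$ satisfies $Q(x)=PQ(x)$. In particular, if $c\in R$ annihilates $Q(x)$, then
$x$ generates at every $P$ not containing $c$. By Nakayama's lemma, a tuple which generates at every $P$ generates $\Lambda$.

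The proof of the next proposition adapts that of \cite[Lemma~2.1]{wei}. It does not use the maximality of $\Lambda$.

\begin{proposition}\label{line}
Suppose that $\Lambda/P\Lambda$ is generated by $k$ elements for every $P$, and that $Z=Z_k(\overline H)$ has
codimension at least $2$ in $V=\overline H^{\,k}$. Then $\Lambda$ is generated by $k$ elements as an $R$-algebra.
\end{proposition}

\begin{proof}
For non-zero $a\in R$, every coset of $a\Lambda^k$ is Zariski dense in $V$, because it contains a translate of the
$\mathbb Z$-span of a basis of $V$. In particular, there is $x\in\Lambda^k$ outside $Z$. Then $Q(x)\otimes_R\Kb=0$, so some
non-zero $a\in R$ annihilates $Q(x)$.

By the Chinese Remainder Theorem, there is a coset of $a\Lambda^k$ in $\Lambda^k$ whose elements generate at each of the
finitely many $P$ containing $a$. The closure of the cone
\[ \{x+s(v-x): v\in Z,\ s\in\Kb\} \]
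has dimension at most $\dim Z+1<\dim V$, so we can choose $y$ in this coset and outside the cone. Put
\[ z(t)=x+t(y-x). \]
Then $z(t)\notin Z$ for all $t\in\Kb$, since $z(0)=x$, and $y=x+t^{-1}(z(t)-x)$ for $t\neq 0$.

We claim that a single non-zero $c\in R$ annihilates $Q(z(t))$ for all $t\in R$. Let $T$ be an indeterminate and consider
the finitely generated $R[T]$-module
\[ N=\Lambda[T]\big/R[T]\langle z(T)\rangle. \]
For $t\in\Kb$, its base change along $R[T]\to\Kb$, $T\mapsto t$, is $\overline H/\Kb\langle z(t)\rangle=0$.
If $N\otimes_RK$ were non-zero, it would have a quotient $K[T]/(\varphi)$ with $\varphi$ irreducible, and the base change at
a root of $\varphi$ would be non-zero. So $N\otimes_RK=0$, and some non-zero $c\in R$ annihilates a finite set of generators of
$N$. Then $cN=0$. The claim follows, since $Q(z(t))=N/(T-t)N$ for $t\in R$.

Finally, choose $t\in R$ such that $t\equiv 1\pmod P$ whenever $a\in P$, and $t\equiv 0\pmod P$ whenever $c\in P$ and
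$a\notin P$. Modulo a prime of the first kind $z(t)$ is congruent to $y$, and modulo a prime of the second kind it is
congruent to $x$. So it generates at these primes. It generates at all the others because they do not contain $c$.
Hence $z(t)$ generates $\Lambda$.
\end{proof}

We can now prove Theorems~5.8 and 5.9 of \cite{kmp}, the latter without assuming that $\Lambda$ is free. Generating tuples
are taken to be non-empty, which matters only when $\Lambda=R$.

\begin{theorem}\label{main}
Let $\Lambda$ be a maximal $R$-order in a finite dimensional semisimple algebra $H$ over a number field $K$ with ring of
integers $R$, and let $d$ be the smallest number of generators of the $R$-algebra $\Lambda$. For each maximal ideal $P$ of $R$
put $q=|R/P|$ and write
\[ (\Lambda/P\Lambda)/J(\Lambda/P\Lambda)\cong\prod_{n,r}\M_n(\F_{q^r})^{M(n,r,P)}. \]
Let $h$ be the least positive integer for which
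\[ M(n,r,P)\leq\frac{\g_h(n,q,r)}{r\,|\PGL_n(\F_{q^r})|}\qquad\text{for all } P,n,r. \]
\begin{enumerate}[\rm (i)]
\item If $h\geq 3$, then $d=h$.
\item If $h=2$, then $d\in\{2,3\}$. If moreover no simple factor of $H$ has dimension $4$ over its center, then $d=2$.
\item If $h=1$, then $\Lambda$ is commutative and $d\in\{1,2\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{count}, $h$ is the least positive integer such that every $S_P$ is generated by $h$ elements.
Since each $S_P$ is a quotient of $\Lambda$, the number $h$ exists and $h\leq d$.

Put $k=\max(h,3)$ if some simple factor of $H$ has dimension $4$ over its center, and $k=\max(h,2)$ otherwise.
By Proposition~\ref{local}(i), every $\Lambda/P\Lambda$ is generated by $k$ elements. A simple factor of $H$ of dimension
$n^2$ over its center becomes a product of copies of $\M_n(\Kb)$ over $\Kb$, so $Z_k(\overline H)$ has codimension at
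least $2$ by Proposition~\ref{codim}. Proposition~\ref{line} now gives
\[ h\leq d\leq k. \]
This proves (i) and (ii). If $h=1$, then every $S_P$ is commutative, hence so is $\Lambda$ by Proposition~\ref{local}(ii).
In this case $k=2$, which proves (iii).
\end{proof}

\begin{remark}
The longer method of \cite{kmp} also yields a formula for the number of generating tuples of $\Lambda/P\Lambda$ and, for
free $\Lambda$, information on the density of the generating tuples of $\Lambda$. The argument above proves only that
generators exist, which is all that Theorem~\ref{main} requires.
\end{remark}

\end{document}
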